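\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\var}{\varepsilon}
\newcommand{\db}{\overline\partial}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ca}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\title{\bf Strong openness in spaces of square integrable holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the global form of the strong openness theorem. If plurisubharmonic functions $u_j$ increase to $u$ on any pseudoconvex open set, the Bergman spaces of the weights $e^{-u_j}$ have dense union in the Bergman space of $e^{-u}$. We also settle Lempert's analogous problem for Hilbert bundles: approximation is possible if the limit metric is finite off a pluripolar set, but not in general.
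\end{abstract}

\section{Introduction}

Let $U\subset\bC^m$ be open. For a measurable function $u$ on $U$ put
\[
A(U,u)=\Big\{f\in\cO(U)\colon \int_U|f|^2e^{-u}<\infty\Big\}.
\]
Suppose that plurisubharmonic functions $u_j$, not identically $-\infty$ on any component, increase to a function $u$ that is locally bounded above. By the strong openness theorem of Guan and Zhou \cite{GZ1}, in the form of \cite[Theorem 1.1]{L}, near any given point an $f\in A(U,u)$ is square integrable against some $e^{-u_j}$. On the whole of $U$ this can fail \cite{FW}. The question, which goes back to Taylor \cite{T}, is whether $f$ is at least a limit of functions that are. Our main result is that it is.

\begin{thm}
Let $u_1\le u_2\le\ldots$ be plurisubharmonic functions on a pseudoconvex open $U\subset\bC^m$, with $u=\lim_ju_j$ locally bounded above. Then $\bigcup_jA(U,u_j)$ is dense in $A(U,u)$.
\end{thm}

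In 1971 Taylor proved that for $U=\bC^m$ and $e^{-u_1}$ locally integrable, one can approximate after adding $\log(1+|z|^2)$ to all weights. Forn\ae ss and Wu \cite{FW} dropped the integrability and reduced the extra term to $\var\log(1+|z|^2)$. In \cite{WF} they removed it when $U=\bC$. Li and Zhou worked on Stein manifolds, with a plurisubharmonic exhaustion function as extra term, and needed no such term on hyperconvex manifolds. See the account of Xiao and Yu \cite{XY}, who extend these two results to vector bundles of finite rank. As far as we know, Theorem 1.1 is new for $U=\bC^2$, and also for general bounded $U$.

The theorem holds on Stein manifolds too (Corollary 2.3). It implies that the Bergman kernels of the weights $e^{-u_j}$ converge on the diagonal to that of $e^{-u}$. Since ideals of holomorphic germs are closed under locally uniform convergence, it also contains the local theorem, which we will not use.

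Next consider a holomorphic Hilbert bundle $E\to U$. As in \cite[Definition 4.2]{L}, a hermitian metric is a function $h\colon E\to[0,\infty]$ that is an increasing limit of $C^2$ hermitian metrics. Its Nakano curvature dominates $0$ if these can be chosen Nakano semipositive. Let $A(U,h)$ consist of the holomorphic sections $f$ with $\int_Uh(f)<\infty$. Suppose that
\begin{equation}\label{hyp}
\parbox{.85\textwidth}{$h_1\ge h_2\ge\ldots$ are hermitian metrics whose Nakano curvatures dominate $0$, and $h=\lim_jh_j$ is bounded below by a continuous hermitian metric.}
\end{equation}
Lempert showed that local strong openness then holds in finite rank (see also \cite{LXYZ}) and can fail in infinite rank. His paper closes with a proposal that he calls a float: on each sublevel set $V$ of a plurisubharmonic exhaustion function, any $f\in A(U,h)$ should be a limit in $L^2(V,h)$ of elements of $\bigcup_jA(V,h_j)$. This turns out to depend on the size of the set where $h$ is singular.

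\begin{thm}
{\rm(a)} Let $U\subset\bC^m$ be bounded and pseudoconvex, and assume \eqref{hyp}. If $h$ is finite on the fiber $E_x$ for all $x$ outside a pluripolar set, then $\bigcup_jA(U,h_j)$ is dense in $A(U,h)$.

{\rm(b)} Let $K$ be a nonpolar compact subset of the unit disc $\Delta$. There are a Hilbert bundle over $\Delta$, metrics as in \eqref{hyp} with $h$ finite and smooth off $K$, and an $f\in A(\Delta,h)$, such that for no open $V$ with $K\subset V\subset\Delta$ is $f$ in the closure of $\bigcup_jA(V,h_j)$ in $L^2(V,h)$.
\end{thm}

Thus the float is false, and over the disc the hypothesis in (a) is sharp. In finite rank that hypothesis holds once $h$ is finite on one fiber over each component, because $-\log\det h_j$ is plurisubharmonic.

Theorems 1.1 and 1.2(a) rest on a result in pluripotential theory. Call a smooth function $\chi$ with values in $[0,1]$ a \emph{cutoff of size $C$} if there is a smooth $\sigma$ with values in $[0,C]$ such that $i\partial\chi\wedge\db\chi\le i\partial\db\sigma$.

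\begin{thm}
Let $Y\subset\bC^n$ be a pseudoconvex domain and $\phi,\Psi$ plurisubharmonic on $Y$, with $\phi$ bounded and $\Psi\ge0$. Suppose that for some $p=0,\ldots,n$
\begin{equation}\label{rank}
(dd^c\phi)^p\ne0,\qquad dd^c\Psi\wedge(dd^c\phi)^p=0.
\end{equation}
Given a compact $K\subset Y$ and $\var>0$, there is a number $T$ with the following property. On every open $Y'$ with $K\subset Y'\Subset Y$ there is a cutoff of size $C_0$, supported in $\{\Psi<T\}$, that equals $1$ on $K$ outside a set of measure $<\var$. Here $C_0$ is an absolute constant.
\end{thm}

The point is that $T$ does not depend on $Y'$. If $Y$ is bounded, we can take $\phi=|z|^2$, $p=n$, and for $\Psi$ an exhaustion function. The cutoffs are then supported in a fixed compact set. So for $L^2$ estimates every bounded pseudoconvex domain behaves as if it were hyperconvex. In the plane this reflects Kellogg's theorem that the irregular boundary points form a polar set.

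In Section 2 we deduce Theorem 1.1 from Theorem 1.3. The latter is proved in Sections 3--5, and Theorem 1.2 in Section 6.

\section{The proof of Theorem 1.1}

We use H\"ormander's estimate in the following form. Let $D\subset\bC^n$ be bounded and pseudoconvex, and $h$ a metric on a Hilbert bundle over $D$ whose Nakano curvature dominates $0$. For example $h$ can be $e^{-\Phi}$ with $\Phi$ plurisubharmonic. Suppose $\chi,\sigma$ are smooth, $i\partial\chi\wedge\db\chi\le B\,i\partial\db\sigma$ with a constant $B>0$, and $F$ is a holomorphic section near $\supp\chi$. Then there is a holomorphic section $G$ over $D$ with
\begin{equation}\label{hor}
\int_Dh(G-\chi F)e^{-\sigma}\le C_nB\int_{\{d\chi\ne0\}}h(F)e^{-\sigma},
\end{equation}
provided the right side is finite. This is \cite[Theorem 5.1]{L}, applied to $F\db\chi$ and $he^{-\sigma-\var|z|^2}$.

Fix a smooth $\theta\colon\mathbb R\to[0,1]$ that is $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Our first proposition is a variant of the basic $L^2$ lemma of \cite{GZ2}.

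\begin{prop}
Let $\Phi^1\le\Phi^0$ be plurisubharmonic on a pseudoconvex $D\subset\bC^n$, and $N>0$. Put $\psi=(\Phi^1-\Phi^0)/(N+1)$ and $\Phi=\Phi^0+N\psi$. For $F\in A(D,\Phi^0)$ there is a $G\in\cO(D)$ with
\[
\int_D|G-\theta(\psi)F|^2e^{-\Phi}\le C\int_{\{-2\le\psi\le-1\}}|F|^2e^{-\Phi},
\]
where $C$ depends only on $n$.
\end{prop}

\begin{proof}
Note that $\Phi$ and $\Phi+\psi=\Phi^1$ are plurisubharmonic and $\psi\le0$. If they are smooth,
\[
i\partial\db(\Phi+e^\psi)=(1-e^\psi)\,i\partial\db\Phi+e^\psi\, i\partial\db\Phi^1+e^\psi\, i\partial\psi\wedge\db\psi\ge e^\psi\, i\partial\psi\wedge\db\psi .
\]
So on bounded domains the claim follows from \eqref{hor} with $h=1$, $\chi=\theta(\psi)$, $\sigma=\Phi+e^\psi$.

In general we regularize $\Phi^0,\Phi^1$ by convolution, on pseudoconvex open sets that exhaust $D$. Where the regularized $\psi$ is $\ge-2$, the regularized $e^{-\Phi}$ is at most $e^{2N}e^{-\Phi^0}$. Hence we can pass to the limit on the right by dominated convergence, and on the left by Montel's theorem and Fatou's lemma.
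\end{proof}

\begin{prop}
Let $Y\subset\bC^n$ be pseudoconvex, and $h$ a metric on a Hilbert bundle over $Y$ whose Nakano curvature dominates $0$. Let $D\subset Y$ be open and $F\in A(D,h)$, extended by $0$ to $Y$. Suppose that on every sufficiently large open $Y'\Subset Y$ there is a cutoff $\chi$ of size $C_1$, supported in $D$, with $\int_{\{\chi<1\}}h(F)\le\eta$. Then there is a $G\in A(Y,h)$ with $\int_Yh(G-F)\le C\eta$, where $C$ depends only on $C_1$ and $n$.
\end{prop}

\begin{proof}
Take $Y'$ pseudoconvex. As $\{d\chi\ne0\}\subset\{\chi<1\}$, \eqref{hor} gives a holomorphic $G'$ on $Y'$ with $\int_{Y'}h(G'-\chi F)\le C\eta$. Hence $\int_{Y'}h(G'-F)\le C\eta$, with a larger $C$. Extend $G'$ by $0$, let $Y'$ exhaust $Y$, and take for $G$ a subsequential weak limit in the Hilbert space $L^2(Y,h)$. It is holomorphic, since holomorphic sections form a closed subspace of each $L^2(Y',h)$.
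\end{proof}

\begin{proof}[Proof of Theorem 1.1]
We can assume that $U$ is connected and, after a change on a null set, that $u$ is plurisubharmonic. Put $v_j=u_j/2$, $v=u/2$, and on $U\times\bC$
\[
\Psi_j(z,w)=|w|^2e^{v_j(z)},\qquad \Psi(z,w)=|w|^2e^{v(z)},\qquad \phi_j=\Psi_1+\ldots+\Psi_j .
\]
These are locally bounded plurisubharmonic functions. Let $p$ be the largest integer such that $(dd^c\phi_J)^p\ne0$ for some $J$, hence for all large $J$. Fix such a $J$. For $j>J$ the current $(dd^c\phi_j)^{p+1}=0$ is a sum of positive currents, one of which is $dd^c\Psi_j\wedge(dd^c\phi_J)^p$. So this term vanishes. The products are continuous along increasing sequences \cite{BT}, whence
\begin{equation}\label{flat}
dd^c\Psi\wedge(dd^c\phi_J)^p=0 .
\end{equation}

Let $f\in A(U,u)$. Apply Proposition 2.1 with $\Phi^0=u$, $\Phi^1=u_J$, $N=1$, so that $\psi=v_J-v$ and $\Phi=v+v_J$. We get an $f_J\in A(U,v+v_J)$ with
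\[
\int_U|f_J-f|^2e^{-u}\le C\int_{\{v_J-v\le-1\}}|f|^2e^{-u},
\]
and the right side tends to $0$ as $J\to\infty$. It therefore suffices to approximate an $f\in A(U,v+v_J)$, with $J$ fixed and so large that $(dd^c\phi_J)^p\neq0$.

Consider the pseudoconvex domain $Y=\{\Psi_J<1\}\subset U\times\bC$. On it $\phi=\phi_J$ is bounded. The map $(z,w)\mapsto(z,tw)$ multiplies $\phi_J$ by $|t|^2$, and the images of $Y$ under these maps cover $U\times\bC$. So $(dd^c\phi)^p$ does not vanish on $Y$, and by \eqref{flat} Theorem 1.3 applies. Write $\Phi_j=\log\Psi_j$ and $\Phi=\log\Psi$. For $g\in\cO(U)$
\begin{equation}\label{hart}
\int_Y|wg|^2e^{-\Phi_j}=\pi\int_U|g|^2e^{-v_j-v_J},\qquad \int_Y|wg|^2e^{-\Phi}=\pi\int_U|g|^2e^{-v-v_J}.
\end{equation}
In particular $F=wf\in A(Y,\Phi)$.

Let $\eta>0$. From here on $C$ denotes constants that depend only on $m$. Choose a compact $K\subset Y$ and $\var>0$ so that $|F|^2e^{-\Phi}$ has integral $<\eta$ over $(Y\setminus K)\cup Z$ whenever $Z$ has measure $<\var$. Take $T$ from Theorem 1.3 and put $D=Y\cap\{\Psi<T\}$. For each of the cutoffs $\chi$ of that theorem
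\begin{equation}\label{small}
\int_{\{\chi<1\}}|F|^2e^{-\Phi}<\eta,\qquad\text{and also}\qquad\int_{Y\setminus D}|F|^2e^{-\Phi}<\eta,
\end{equation}
since $K\setminus D\subset\{\chi=0\}$.

We first approximate on $D$, where $\Phi_j\le\Phi<\log T$. Put
\[
\psi_j=(\Phi_j-\log T)/N,\qquad\psi=(\Phi-\log T)/N,
\]
with $N$ so large that $|F|^2e^{-\Phi}$ has integral $<\eta$ over $\{\psi\le-1\}$. Proposition 2.1, with $\Phi^0=\log T$ and $\Phi^1=\log T+(N+1)\psi_j$, gives $G_j\in\cO(D)$ such that
\[
\int_D|G_j-\theta(\psi_j)F|^2e^{-\Phi_j}\le C\int_{\{-2\le\psi_j\le-1\}}|F|^2e^{-\Phi_j}.
\]
Where $\psi_j\ge-2$ we have $e^{-\Phi_j}\le e^{2N}e^{-\Phi}$. By dominated convergence the right side is $\le C\eta$ for large $j$. For the same reason $\theta(\psi_j)Fe^{-\Phi_j/2}$ and $\theta(\psi_j)Fe^{-\Phi/2}$ both tend to $\theta(\psi)Fe^{-\Phi/2}$ in $L^2(D)$. So we can fix $j\ge J$ with
\begin{equation}\label{onD}
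\int_D\big|G_je^{-\Phi_j/2}-Fe^{-\Phi/2}\big|^2\le C\eta,\qquad\int_D|G_j-F|^2e^{-\Phi}\le C\eta .
\end{equation}

By \eqref{small} and the first estimate in \eqref{onD}, $|G_j|^2e^{-\Phi_j}$ has integral $\le C\eta$ over $D\cap\{\chi<1\}$, for each of our cutoffs. Proposition 2.2 now produces a $G\in A(Y,\Phi_j)$ with $\int_Y|G-1_DG_j|^2e^{-\Phi_j}\le C\eta$. Together with \eqref{small} and the second estimate in \eqref{onD}, this gives $\int_Y|G-F|^2e^{-\Phi}\le C\eta$.

Let $g(z)$ be the coefficient of $w$ in the Taylor series of $G(z,\cdot)$. The weights depend on $w$ only through $|w|$, so by Parseval's formula and \eqref{hart}
\[
\int_U|g|^2e^{-v_j-v_J}<\infty,\qquad\int_U|g-f|^2e^{-v-v_J}\le C\eta .
\]
As $v_j+v_J\le u_j$ and $v+v_J\le u$, we have $g\in A(U,u_j)$ and $\int_U|g-f|^2e^{-u}\le C\eta$.
\end{proof}

\begin{cor}
Let $L$ be a holomorphic line bundle over a Stein manifold $X$. Let $h_1\ge h_2\ge\ldots$ be singular metrics on $L$ whose local weights are plurisubharmonic and locally uniformly bounded above, and $h=\lim_jh_j$. Among $L$ valued holomorphic forms of top degree that are square integrable for $h$, those square integrable for some $h_j$ are dense.
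\end{cor}

\begin{proof}
Assume $X$ connected and embed it properly in some $\bC^N$. There is a nonzero $g\in\cO(X)$ such that $L$ and the normal bundle are trivial over $X'=\{g\ne0\}$. Square integrable forms extend across $\{g=0\}$, so we can work on $X'$. The map $x\mapsto(x,1/g(x))$ embeds $X'$ properly in $\bC^{N+1}$ with trivial normal bundle, say of rank $s$.

Forstneri\v c and Wold proved that the normal bundle of a closed submanifold of $\bC^{N+1}$ of positive codimension is biholomorphic to a domain in $\bC^{N+1}$ \cite[Theorem 1.1]{FoW}. Hence $X'\times\Delta^s$ is biholomorphic to a pseudoconvex domain. Apply Theorem 1.1 there, with the weights pulled back from $X'$, and keep the constant term of the Taylor series along $\Delta^s$.
\end{proof}

\section{Capacities and extremal functions}

In $\bC^n$ we write $\MA(v)=(dd^cv)^n$ and $\beta=dd^c|z|^2$. Call a bounded open set \emph{regular} if its boundary is smooth and strictly pseudoconvex. Call a compact set regular if it is a finite union of closed balls. For a regular compact $K$ in a bounded open $\Omega$ let
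\[
\Ca(K,\Omega)=\sup\Big\{\int_K\MA(v)\colon v\text{ plurisubharmonic on }\Omega,\ -1\le v\le0\Big\}>0 .
\]
We need the following standard facts, see \cite{BT}, \cite[Chapter III]{D}, \cite{Kl}.

(i) If $\Omega$ is regular, let $\omega_{K,\Omega}$ be the upper envelope of the plurisubharmonic $v\le0$ that are $\le-1$ on $K$. It is plurisubharmonic, continuous on $\overline\Omega$, equal to $-1$ on $K$ and to $0$ on $\partial\Omega$. The measure $\MA(\omega_{K,\Omega})$ is carried by $K$ and has mass $\Ca(K,\Omega)$.

(ii) $\Ca(K,\Omega)$ decreases as $\Omega$ increases. If regular $\Omega_l$ exhaust $\Omega$, then $\Ca(K,\Omega_l)\to\Ca(K,\Omega)$.

(iii) If $v,w$ are bounded plurisubharmonic functions on $\Omega$ and $Z=\{v<w\}\Subset\Omega$, then $\int_Z\MA(w)\le\int_Z\MA(v)$. If instead $v\le w$ and both tend to $0$ at $\partial\Omega$, then $\int_\Omega\MA(w)\le\int_\Omega\MA(v)$.

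(iv) If $K,K'$ are compact subsets of a domain $W$, there is a $C$ such that $\int_{K'}|v|\le C|\max_Kv|$ for all plurisubharmonic $v\le0$ on $W$.

To integrate by parts we use the convex decreasing functions
\[
\gamma_i(t)=\big(\max(-8t-1,0)/7\big)^{i+2},\qquad -1\le t\le0,\quad i=0,\ldots,n.
\]
Thus $\gamma_i(-1)=1$. For $i\ge1$, $\gamma_i$ is of class $C^2$ and $\gamma_i+|\gamma_i'|\le C\gamma_{i-1}$. Let $\omega=\omega_{K,\Omega}$ with $\Omega$ regular. Near $\{\omega\le-1/8\}$ let $g$ be a difference of bounded plurisubharmonic functions, and $R$ a product of $n-1$ currents $dd^cv$ with $v$ bounded and plurisubharmonic. Then for $i\ge1$
\begin{equation}\label{parts}
\int\gamma_i(\omega)\,dd^cg\wedge R=\int g\,\gamma_i''(\omega)\,d\omega\wedge d^c\omega\wedge R-\int g\,|\gamma_i'(\omega)|\,dd^c\omega\wedge R .
\end{equation}

The next lemma says that if enlarging $\Omega$ hardly changes the capacity, then it changes the extremal function substantially only on a set of small capacity. The last step of the proof uses the comparison principle as in Ko\l odziej \cite{Ko}.

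\begin{lem}
Let $K\subset\Omega\subset\Omega'$ be regular. Write $\omega,\omega'$ for the extremal functions of $K$ in $\Omega,\Omega'$, and $c\ge c'$ for the capacities. Put
\[
O=\{x\in\Omega\colon\omega(x)<-1/3,\ \omega(x)-\omega'(x)>1/5\}.
\]
If $v$ is plurisubharmonic on $\Omega$ and $-1\le v\le0$, then $\int_O\MA(v)\le C(c-c')$, where $C$ depends only on $n$.
\end{lem}

\begin{proof}
On $\Omega$ let $g=\omega-\omega'$, so that $0\le g\le1$ and $g=0$ on $K$. Put
\[
M_i=(dd^c\omega)^{n-i}\wedge(dd^c\omega')^i,\qquad R_i=(dd^c\omega)^{n-i}\wedge(dd^c\omega')^{i-1}.
\]
Then $M_{i-1}=dd^c\omega\wedge R_i$ and $M_i=dd^c\omega'\wedge R_i$. The function $\max(\omega,\omega'+\delta)$ equals $\omega'+\delta$ near $K$, and tends to $\omega$ uniformly as $\delta\searrow0$. Mass on a compact set is upper semicontinuous under weak convergence, so $M_{i-1}(K)\ge M_i(K)$. Hence
\begin{equation}\label{mass}
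c=M_0(K)\ge M_1(K)\ge\ldots\ge M_n(K)=c'.
\end{equation}

Set
\[
a_i=\int_{\Omega\setminus K}\gamma_i(\omega)M_i,\qquad b_i=\int_\Omega g\,\gamma_i''(\omega)\,d\omega\wedge d^c\omega\wedge R_i .
\]
By \eqref{parts} with $R=R_i$,
\[
\int\gamma_i(\omega)M_i+b_i=\int\big(\gamma_i(\omega)+g|\gamma_i'(\omega)|\big)M_{i-1}.
\]
Separating the integrals over $K$ and using \eqref{mass}, we find $a_i+b_i\le c-c'+Ca_{i-1}$. Since $a_0=0$, all $a_i,b_i$ are $\le C(c-c')$. On $[-1,-1/4]$ the functions $\gamma_i,\gamma_i''$ have positive lower bounds, and therefore
\begin{equation}\label{mixed}
\int_{\{\omega<-1/4\}}g\Big(\sum_{i=0}^nM_i+\sum_{i=1}^nd\omega\wedge d^c\omega\wedge R_i\Big)\le C(c-c').
\end{equation}

Fix a smooth convex increasing $\kappa$ that vanishes on $(-\infty,-1/3]$ and has $\kappa(-1/4)=1$. Consider the plurisubharmonic functions
\[
\tilde\omega=\omega'+\kappa(\omega),\qquad w=\omega+(v-1)/10 .
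\]
We have $dd^c\tilde\omega\le dd^c\omega'+C\,dd^c\omega+C\,d\omega\wedge d^c\omega$, and $(d\omega\wedge d^c\omega)^2=0$. So $\MA(\tilde\omega)$ is bounded by a constant times the measure in parentheses in \eqref{mixed}. (For smooth functions this is algebra, and it persists under locally uniform limits.)

Since $\omega-1/5\le w\le\omega-1/10$, the set $Z=\{\tilde\omega<w\}$ contains $O$, and on it $\kappa(\omega)+1/10<g\le1$. Thus $g>1/10$ and $\omega<-1/4$ on $Z$. By (iii)
\[
10^{-n}\int_O\MA(v)\le\int_Z\MA(w)\le\int_Z\MA(\tilde\omega)\le10\int_{\{\omega<-1/4\}}g\,\MA(\tilde\omega),
\]
and \eqref{mixed} concludes the proof.
\end{proof}

\section{A comparison of capacities}

Lemma 3.1 will be useful when $c/c'$ is close to $1$. In an unbounded domain the capacities themselves may tend to $0$ along an exhaustion. We now show that \eqref{rank} nevertheless keeps certain ratios bounded.

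Let $Y,\phi,\Psi,p$ be as in Theorem 1.3, $q=n-p$, and $S=(dd^c\phi)^p$. Fix a smooth $\chi_0\colon Y\to[0,1]$ of compact support with $\int\chi_0\,S\wedge\beta^q>0$. Fix also a regular compact $K\supset\supp\chi_0$ and a domain $W$ with $K\subset W\Subset Y$. Put $T_1=\max_{\overline W}\Psi+1$ and $T_0=T_1+1$.

\begin{lem}
There is a constant $C$ such that for every regular $\Omega'$ with $W\Subset\Omega'\Subset Y$
\[
\Ca(K,\Omega'\cap\{\Psi<T_0\})\le C\Ca(K,\Omega').
\]
\end{lem}

The first half of the proof adapts Popovici's use of an auxiliary Monge--Amp\`ere equation \cite{P}. The second half adapts an integration by parts of B\l ocki \cite{Bl}.

\begin{proof}
Let $\phi_r,\Psi_r$ be the usual convolutions, which decrease to $\phi,\Psi$ as $r\searrow0$. We take $r$ so small that they are defined near $\overline{\Omega'}$ and $\Psi_r\le T_1-1$ on $K$. Put $S_r=(dd^c\phi_r)^p$ and $\mu_r=\chi_0S_r\wedge\beta^q$. Below, $C$ denotes constants independent of $\Omega'$ and of small $r$. For instance $1/C\le\mu_r(K)\le C$.

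Let $\omega'=\omega_{K,\Omega'}$ and $\Omega^*=\{\omega'<-1/16\}$. Choose a regular $\Omega\Subset\Omega'\cap\{\Psi<T_0\}$ that contains $\overline W$ and the compact set $\overline{\Omega^*}\cap\{\Psi_r\le T_1\}$.

By \cite{CKNS}, on a regular open set the equation $\MA(\rho_0)=\nu$, with $\nu$ a volume form that is smooth and positive on the closure, has a strictly plurisubharmonic solution that is smooth on the closure and vanishes on the boundary. Solve this on $\Omega$ with $\nu=\mu_r+\delta\beta^n$, where $\delta>0$ and $\delta\int_\Omega\beta^n\le1$. Let $\rho=\lambda\rho_0$, with $\lambda>0$ chosen so that $\max_K\rho=-1$. Then $\rho\le\omega_{K,\Omega}$, and by (ii), (iii)
\begin{equation}\label{lambda}
\Ca(K,\Omega'\cap\{\Psi<T_0\})\le\Ca(K,\Omega)\le\int_\Omega\MA(\rho)\le C\lambda^n .
\end{equation}
By (iv), $\rho$ is bounded in $L^1$ on a fixed neighborhood of $K$. The Chern--Levine--Nirenberg inequality then gives $\int|\rho|\,d\mu_r\le C$. So there is a constant $a$, independent of $\Omega'$ and $r$, such that $Z=K\cap\{\rho>-a\}$ has $\mu_r(Z)\ge1/C$.

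The form $\alpha=dd^c\rho$ satisfies, pointwise,
\begin{equation}\label{point}
(\alpha^q\wedge S_r)(\alpha^p\wedge\beta^q)\ge\frac{p!\,q!}{n!}\,\alpha^n\,(S_r\wedge\beta^q),
\end{equation}
where forms of top degree are identified with their densities. Indeed, diagonalize $\alpha$ with respect to $\beta$, and write $\alpha_I$ for the product of the eigenvalues indexed by $I$. Let $s_I\ge0$, $|I|=p$, be the diagonal coefficients of $S_r$. The left side is $p!\,q!^2\sum_{I,J}s_I\alpha_{I^c}\alpha_J$, and the terms with $J=I$ add up to the right side.

Now $\alpha^n\ge\lambda^n\mu_r$ and $S_r\wedge\beta^q\ge\mu_r$. Take square roots in \eqref{point}, integrate over $Z$, and use Schwarz's inequality:
\[
\lambda^n\mu_r(Z)^2\le C\int_Z\alpha^q\wedge S_r\int_Z\alpha^p\wedge\beta^q .
\]
The last integral is $\le C$, by the Chern--Levine--Nirenberg inequality for $\max(\rho,-a)$ on $W$. Hence
\begin{equation}\label{first}
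\lambda^n\le C\int_Z(dd^c\rho)^q\wedge S_r .
\end{equation}

Next we pass from $\Omega$ to $\Omega^*$. Define
\[
\tilde\rho=\begin{cases}\max\big(\rho,\,-a,\,a(\Psi_r-T_1)\big)&\text{on }\Omega^*\cap\Omega,\\ a(\Psi_r-T_1)&\text{on }\Omega^*\cap\{\Psi_r>T_1\}.\end{cases}
\]
The two open sets cover $\Omega^*$, and the definitions agree on their intersection. So $\tilde\rho$ is plurisubharmonic on $\Omega^*$. It equals $\rho$ near $Z$, and
\begin{equation}\label{osc}
-aT_1\le\tilde\rho-a\Psi_r\le0 .
\end{equation}
For $0\le i\le n$ let
\[
I_i=\int\gamma_i(\omega')\,Q_i\wedge(dd^c\omega')^{n-i},\qquad Q_i=\begin{cases}(dd^c\phi_r)^i,&i\le p,\\ (dd^c\tilde\rho)^{i-p}\wedge S_r,&i\ge p.\end{cases}
\]
Then $I_0=\Ca(K,\Omega')$, and $I_n$ is at least the integral in \eqref{first}.

We apply \eqref{parts} to $\omega'$ and functions $g\le0$, for which the first term on the right is $\le0$. For $1\le i\le p$ the choice $g=\phi_r-\sup_Y\phi$ gives $I_i\le CI_{i-1}$. For $i>p$ the choice $g=\tilde\rho-a\Psi_r$ gives, in view of \eqref{osc},
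\begin{equation}\label{step}
I_i\le CI_{i-1}+a\int\gamma_i(\omega')\,dd^c\Psi_r\wedge S_r\wedge R,
\end{equation}
where $R$ is a product of $q-1$ factors $dd^c\tilde\rho$ or $dd^c\omega'$.

With $\Omega'$ fixed, the last integral tends to $0$ as $r\to0$. To see this, majorize $\gamma_i(\omega')$ by a fixed $\chi_1\in C_0^\infty(\Omega^*)$. Since $dd^c\Psi\wedge S=0$,
\[
dd^c\Psi_r\wedge S_r=dd^c(\Psi_r-\Psi)\wedge S_r+dd^c(\phi_r-\phi)\wedge dd^c\Psi\wedge\sum_{l=0}^{p-1}(dd^c\phi_r)^l\wedge(dd^c\phi)^{p-1-l}.
\]
Move $dd^c$ onto $\chi_1$. What results is bounded by integrals of $\Psi_r-\Psi$ and $\phi_r-\phi$ over $\supp\chi_1$, against mixed Monge--Amp\`ere measures of plurisubharmonic functions that are bounded on $\Omega^*$ uniformly in $r$. Such measures are dominated by a fixed multiple of capacity, and decreasing sequences converge in capacity \cite{BT}. So these integrals tend to $0$.

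It follows that $I_n\le C\Ca(K,\Omega')+o(1)$ as $r\to0$. The lemma follows from this, \eqref{lambda} and \eqref{first}.
\end{proof}

\section{The proof of Theorem 1.3}

Enlarging $K$, we can assume that it is as in Section 4, and we keep the notation $W,T_0$. Exhaust $Y$ by pseudoconvex open sets $Y_k\Subset Y$ containing $\overline W$. For $T\in\{T_0,T_0+1,\ldots\}$ put
\[
Y_{k,T}=Y_k\cap\{\Psi<T\},\qquad c(k,T)=\Ca(K,Y_{k,T}).
\]
The sets $Y_{k,T}$ are pseudoconvex. Apply Lemma 4.1 to regular sets that exhaust $Y_{k,T}$. By (ii) we obtain
\[
1/C\le c(k,T)/c(k,T_0)\le1,
\]
with $C$ independent of $k$ and $T$. After passing to a subsequence in $k$, these ratios converge for each $T$, to a limit $M(T)$. The function $M$ is decreasing and $\ge1/C$. Given $\eta>0$, we can therefore choose $T$ with $M(T)<(1+\eta)\inf M$. We claim that this $T$ will do if $\eta$ is small enough, in terms of $K,W,\var$ only.

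Let $K\subset Y'\Subset Y$. Choose first $T'\ge T$, then $k$, so large that $Y'\Subset Y_{k,T'}$ and $c(k,T)<(1+\eta)c(k,T')$. By (ii) there are regular sets $\Omega,\Omega'$ with
\[
W\subset\Omega\Subset Y_{k,T},\qquad \overline\Omega\cup\overline{Y'}\subset\Omega'\Subset Y_{k,T'},\qquad \Ca(K,\Omega)<(1+\eta)c(k,T').
\]
In the notation of Lemma 3.1 this implies $c-c'\le\eta c'$.

The compact set $P=\{\omega=-1/2,\ \omega'\le-3/4\}$ lies in the open set $O$ of that lemma. Choose a regular compact $P'$ with $P\subset P'\subset O$, and let $v=\omega_{P',\Omega'}$. (If $P$ is empty, take $v=0$.) By Lemma 3.1
\[
\int_{\Omega'}\MA(v)=\int_{P'}\MA(v)\le C\eta c'.
\]
If $\max_Kv=-b$, then $v\le b\omega'$, and so $\int_{\Omega'}\MA(v)\ge b^nc'$ by (iii). Thus $b^n\le C\eta$. By (iv) the set $K\cap\{v\le-0.8\}$ has measure $\le C\eta^{1/n}$, where $C$ depends only on $K$ and $W$. For small $\eta$ this is $<\var$.

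By convolution we find smooth plurisubharmonic $\omega_1,v_1\colon Y'\to[-1,0]$ with
\[
\omega'\le\omega_1\le\omega'+0.05,\qquad v\le v_1\le v+0.05 .
\]
Fix a smooth $\vartheta\colon\mathbb R\to[0,1]$ that is $1$ on $(-\infty,-0.9]$ and $0$ on $[-0.8,\infty)$. Define $\chi$ on $Y'$ by
\[
\chi=\vartheta(\omega_1)\big(1-\vartheta(v_1)\big)\quad\text{on }\{x\in\Omega\colon\omega(x)<-1/2\},\qquad\chi=0\quad\text{elsewhere}.
\]
At a point where $\omega=-1/2$, either $\omega'>-3/4$ and the first factor vanishes nearby, or the point is in $P$ and the second factor vanishes nearby. Hence $\chi$ is smooth. It is supported in $\Omega\subset\{\Psi<T\}$, and it equals $1$ on $K\cap\{v>-0.8\}$. Finally
\[
i\partial\chi\wedge\db\chi\le C\big(i\partial\omega_1\wedge\db\omega_1+i\partial v_1\wedge\db v_1\big)\le eC\,i\partial\db\big(e^{\omega_1}+e^{v_1}\big)
\]
with an absolute constant $C$. So $\chi$ is a cutoff of size $C_0=2eC$. \qed

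\section{The proof of Theorem 1.2}

\begin{lem}
Assume \eqref{hyp}, and let $f$ be a holomorphic section of $E$. If $h$ is finite on $E_x$, then some $h_j(f)$ is integrable near $x$.
\end{lem}

\begin{proof}
Trivialize $E$ near a small closed ball $\overline B$ about $x$, with fiber $H$. The closed, convex, balanced sets $\{e\in E_x\colon h_j(e)\le N\}$ cover $H$. By Baire's theorem some $h_j$ is bounded on the unit ball of $E_x$.

The extension theorem \cite[Theorem 6.1]{L}, applied to the submanifold $\{x\}\subset B$, says that each $e\in E_x$ is the value of a $g\in A(B,h_j)$ with $\int_Bh_j(g)\le Ch_j(e)$. Extensions of minimal norm define a bounded linear map $G\colon H\to A(B,h_j)$. Then $G(z)e=(Ge)(z)$ is a holomorphic function with values in bounded operators on $H$, and $G(x)$ is the identity. So near $x$ we can write $f(z)=G(z)\sum_\alpha e_\alpha(z-x)^\alpha$, with $|e_\alpha|\le C^{|\alpha|+1}$. The series $\sum_\alpha(z-x)^\alpha Ge_\alpha$ converges in $L^2(B',h_j)$ on a smaller ball $B'$, and its sum is $f$.
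\end{proof}

\begin{proof}[Proof of Theorem 1.2(a)]
We can assume $U$ connected. Let $f\in A(U,h)$, and let $\Sigma$ be the set of points near which no $h_j(f)$ is integrable. It is closed, and pluripolar by Lemma 6.1. By Josefson's theorem \cite{J} there is a plurisubharmonic $\psi$ on $\bC^m$, negative near $\overline U$, that is $-\infty$ on $\Sigma$.

Given $\eta>0$, choose a compact $K\subset U$ and numbers $\var,t>0$ so that $h(f)$ has integral $<\eta$ over $(U\setminus K)\cup\{\psi<-t\}\cup Z$ whenever $Z$ has measure $<\var$. Apply Theorem 1.3 with $\phi=|z|^2$, $p=m$, and a continuous plurisubharmonic exhaustion $\Psi\ge0$. The cutoffs $\chi$ it provides are supported in the compact set $L=\{\Psi\le T\}$.

A suitable convolution $\psi_1\ge\psi$ is negative on $U$ and $<-2t$ on $L\cap\Sigma$. The functions $\chi'=\chi\,\theta(\psi_1/t)$ are cutoffs whose size is bounded by an absolute constant: if $\sigma$ belongs to $\chi$, use $2\sigma+Ce^{\psi_1/t}$. They are supported in the compact set $L\cap\{\psi_1\ge-2t\}$, which has an open neighborhood $D\Subset U\setminus\Sigma$. Moreover
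\[
\int_{\{\chi'<1\}}h(f)<\eta,\qquad\int_{U\setminus D}h(f)<\eta .
\]
For large $j$, $h_j(f)$ is integrable on $D$, and by dominated convergence $\int_D(h_j(f)-h(f))<\eta$. Proposition 2.2, applied to $h_j$ and $f|D$, gives a $g\in A(U,h_j)$ with $\int_Uh_j(g-1_Df)\le C\eta$. Hence $\int_Uh(g-f)\le C\eta$.
\end{proof}

For part (b) we need a supply of metrics. Let $H$ be a Hilbert space and $\Xi$ a holomorphic function on $\Delta$ with values in bounded operators on $H$. Put
\[
h_\Xi(z,e)=\inf\{|\xi|^2\colon\Xi(z)\xi=e\}\in[0,\infty].
\]
By the spectral theorem this is the increasing limit, as $\delta\searrow0$, of $\langle Pe,e\rangle$ with $P=(\Xi\Xi^*+\delta)^{-1}$. These smooth metrics have semipositive curvature. Indeed $P^{-1}=\Gamma\Gamma^*$, with $\Gamma=(\Xi,\sqrt\delta)\colon H\oplus H\to H$, and
\[
P\,\db(P^{-1}\partial P)=P\Gamma'(1-\Gamma^*P\Gamma)\Gamma'^*P\,dz\wedge d\overline z,
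\]
where $\Gamma^*P\Gamma$ is an orthogonal projection. So $h_\Xi$ is a hermitian metric on $\Delta\times H$ whose Nakano curvature dominates $0$.

\begin{proof}[Proof of Theorem 1.2(b)]
If $K$ has positive area, it meets some line in a set of positive length, which is nonpolar. So we can assume that $K$ has area $0$. Let $\mu$ be a probability measure on $K$ of finite logarithmic energy. Its Cauchy transform $\hat\mu(z)=\int d\mu(t)/(z-t)$ is then in $L^2(\Delta)$.

Let $H_0$ be the Hilbert space of distributions in the Sobolev space $W^{-3,2}(\bC)$ that are supported in $K$. Let $M$ be multiplication by the coordinate $t$ on $H_0$, and $\ell(x)=\langle x,1\rangle$. Both are bounded, and $z-M$ is invertible for $z\notin K$. For $\tau\in W^{3,2}\subset C^1$ we have
\[
\langle(z-M)^{-1}\mu,\tau\rangle=\tau(z)\hat\mu(z)+\int\frac{\tau(t)-\tau(z)}{z-t}\,d\mu(t),
\]
and therefore
\begin{equation}\label{res}
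|(z-M)^{-1}\mu|\le C(1+|\hat\mu(z)|),\qquad z\notin K .
\end{equation}

Let $r_k=2^{-k}$, $k\ge1$. Rescaling a periodic partition of unity, we find $O(r_k^{-2})$ smooth functions $\chi_{ki}$ whose sum over $i$ is $1$ near $K$. Each is supported within $2r_k$ of a point $s_{ki}\in K$ and has gradient $O(1/r_k)$. Let $H_1$ be the $l^2$ space indexed by the pairs $(k,i)$, and let $b\in H_1$ have components $b_{ki}=r_k^2$. On $H=H_0\oplus H_1$ define
\[
\Theta(z)(x,y)=\big((z-M)x,\ y-\ell(x)b\big).
\]
Let $B_j(z)$ be the operator on $H$ that multiplies $y_{ki}$ by $((z-s_{ki})/2)^3$ for $k\ge j$, and leaves $x$ and the other $y_{ki}$ unchanged. Put $h_j=h_{\Theta B_j}$.

Since $B_j$ is $B_{j+1}$ composed with a contraction, $h_j\ge h_{j+1}\ge h_\Theta$, and $h_\Theta(z,e)\ge|e|^2/C$. So \eqref{hyp} holds. For $z\notin K$ and $e=(e_0,e_1)$ we have $\Theta(z)^{-1}e=(x,y)$, with
\begin{equation}\label{inv}
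x=(z-M)^{-1}e_0,\qquad y=e_1+\ell(x)b,
\end{equation}
and
\begin{equation}\label{hj}
h_j(z,e)=|x|^2+\sum_{k<j}\sum_i|y_{ki}|^2+\sum_{k\ge j}\sum_i\frac{64\,|y_{ki}|^2}{|z-s_{ki}|^6}.
\end{equation}
Thus off $K$ the limit $h$ equals $h_\Theta=|x|^2+|y|^2$, and is finite and smooth. By \eqref{res} the constant section $f=(\mu,0)$ is in $A(\Delta,h)$.

Now let $V\supset K$ be open and $g=(g_0,g_1)\in A(V,h)$. Define $x(z),y(z)$ by \eqref{inv} with $e=g(z)$. The function $\ell(x)$ is holomorphic on $V\setminus K$, and $|\ell(x)|^2\le Ch(g)$. So
\[
\Lambda(g)=\int_V\ell(x)\,\frac{\partial\chi}{\partial\overline z},\qquad\chi\in C_0^\infty(V),\quad\chi=1\text{ near }K,
\]
is independent of $\chi$, and is a linear form continuous in the norm of $L^2(V,h)$. For $g=f$ we have $\ell(x)=\hat\mu$, so that $\Lambda(f)=-\pi$. It remains to show that $\Lambda$ vanishes on each $A(V,h_j)$.

Let $g\in A(V,h_j)$, and take $\chi=\sum_i\chi_{ki}$ with $k\ge j$ large. By \eqref{inv}, $y_{ki}-r_k^2\ell(x)$ is a component of $g_1$, hence holomorphic on all of $V$. Therefore
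\[
\Lambda(g)=r_k^{-2}\sum_i\int_Vy_{ki}\frac{\partial\chi_{ki}}{\partial\overline z}.
\]
The $L^2$ norm of $(z-s_{ki})^3\partial\chi_{ki}/\partial\overline z$ is $O(r_k^3)$, and there are $O(r_k^{-2})$ terms. By Schwarz's inequality
\[
|\Lambda(g)|^2\le C\sum_i\int_V\frac{|y_{ki}|^2}{|z-s_{ki}|^6}.
\]
By \eqref{hj} the right side is summable in $k$. Letting $k\to\infty$ we get $\Lambda(g)=0$.
\end{proof}

One case remains open. The proof of Theorem 1.1 uses half of the weight to build the domain $Y$, and we see no counterpart of this step for a Nakano semipositive vector bundle. So we do not know whether Theorem 1.2(a) holds on unbounded pseudoconvex domains for bundles of finite rank greater than one.

\end{document}
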